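# On Hypothesis Testing Against Conditional Independence with Multiple Decision Centers: A Proof Without Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the main theorem of Salehkalaibar, Wigger and Timo, which provides achievable type-II error exponents for testing against conditional independence over a Gray-Wyner network with side information. Every auxiliary sequence receives one exponential random label. The transmitter uses the labels to sample its auxiliary sequences and sends the selected labels, rounded down. The receivers decode nothing: each checks whether its local observation raises the probability of the set of sequences whose labels match. The proof needs only the weak law of large numbers, Markov's inequality and one linear change of variables. As a supplement, the same authors' broadcast-channel theorem is shown to need a correction, and the corrected statement is proved by the same method.

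## I. Introduction

Consider a transmitter that describes its observation $X^n$ to two decision centers over one common and two individual bit pipes. Center $i$ observes $(Y_i^n,Z_i^n)$ and has to decide whether $Y_i^n$ is conditionally independent of $X^n$ given $Z_i^n$. The type-I error probabilities must stay below an arbitrary $\epsilon$, and the type-II error probabilities should decay with the largest possible exponents.

For one center without side information, the optimal exponent is due to Ahlswede and Csiszár [2]; see also Han [3]. Shimokawa, Han and Amari [4] brought binning into the problem, and Rahman and Wagner [5] proved that binning is optimal for testing against conditional independence. Salehkalaibar, Wigger and Timo [1, Theorem 1] obtained an achievable region for two centers. Their proof runs the coordination code of Shayevitz and Wigger [6] on many subblocks. That code has ten auxiliary rates and a doubly partitioned common codebook, and it is analyzed with covering and packing lemmas. The Chernoff-Stein lemma is then applied across the subblocks, and the resulting multi-letter divergence is bounded by counting typical sequences.

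Later work treats general hypotheses, at the price of several competing exponents. Salehkalaibar and Wigger [7] use hybrid coding with unequal error protection, and Abbasalipour and Mirmohseni [8] use the output statistics of random binning [9]. The shortest route to [1, Theorem 1] that we can assemble from published tools replaces the code of [6] by the Poisson matching lemma of Li and Anantharam [11]; see also [12]. Along that route one proves the matching lemma, decodes two sequences at each receiver, tests the decoded sequences, and finally removes the rate slack that decoding requires.

The main contribution of this paper is a self-contained proof of [1, Theorem 1] with no decoding step. It rests on three observations.

- *One label serves as both codebook and bin index.* The labels produce an exact sample from the test channel, and the rounded label of that sample is the message. No typical sets and no covering, packing or matching lemma appear.
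- *The bin can be tested as a whole.* The type-II bound is then Markov's inequality, and it holds for every realization of the code. Neither subblocks nor strict rate inequalities are needed.
- *One common index suffices.* The common sequence is described only at the smaller of the two receivers' rates for it. The three rate constraints then just say that three bit strings fit through the pipes.

Several ingredients are borrowed. Sampling with exponential labels is the Gumbel-max trick, used for coding by Li and El Gamal [10], who transmit the rank of the selected point. For coding with side information, [11] and [13] attach a separate message coordinate to the points. Obtaining both codebook and bins from random functions on all sequences is in the spirit of [9]. Detectors that examine a whole bin were proposed by Katz, Piantanida and Debbah [14], and Weinberger and Kochman [15] sum likelihoods over a bin. Moving bits between pipes goes back to Gray and Wyner [16]. We have not seen the rounded label used as a bin index, or the resulting proof, elsewhere.

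Section II and Appendix A contain the entire proof of the main theorem. Section III and Appendix B are a supplement on noisy channels. The converse results of [1] are not treated.

### A. Notation

Alphabets are finite, logarithms are to base 2, and bold letters denote sequences of length $n$. Throughout, $i\in\{1,2\}$ and $j\in\{0,1,2\}$. The letter $P$ denotes the single-letter law of all variables under the null hypothesis, as well as its $n$-fold product and their marginals and conditionals. Information measures are computed under $P$.

For random variables $A_n\ge 0$, write $A_n\mathrel{\dot\le}2^{nc}$ if $\Pr[A_n\le 2^{n(c+\delta)}]\to1$ for every $\delta>0$. Write $A_n\doteq 2^{nc}$ if $\frac1n\log A_n\to c$ in probability. Two elementary facts are used.

- **(F1)** If $(\mathbf A,\mathbf B)$ is i.i.d. according to $P$, then $P(\mathbf A|\mathbf B)\doteq2^{-nH(A|B)}$. This is the weak law of large numbers.
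- **(F2)** If $\mathbb E[A_n|\mathcal G_n]\mathrel{\dot\le}2^{nc}$, then $A_n\mathrel{\dot\le}2^{nc}$. Indeed, Markov's inequality gives $\Pr[A_n>n\,\mathbb E[A_n|\mathcal G_n]]\le1/n$.

## II. Hypothesis Testing Over a Gray-Wyner Network with Side Information

The sources $(\mathbf X,\mathbf Y_1,\mathbf Y_2,\mathbf Z_1,\mathbf Z_2)$ are i.i.d. with single-letter law

$$
\mathcal H=0:\ P_{XY_1Y_2Z_1Z_2},\qquad\qquad \mathcal H=1:\ P_{XZ_1Z_2}P_{Y_1|Z_1}P_{Y_2|Z_2}. \tag{1}
$$

The transmitter maps $\mathbf X$ to messages $M_j\in\{0,\dots,\lfloor2^{nR_j}\rfloor\}$. Receiver $i$ forms a decision $\hat{\mathcal H}_i$ from $(M_0,M_i,\mathbf Y_i,\mathbf Z_i)$. Its error probabilities are

$$
\alpha_{i,n}=\Pr[\hat{\mathcal H}_i=1|\mathcal H=0],\qquad \beta_{i,n}=\Pr[\hat{\mathcal H}_i=0|\mathcal H=1].
$$

**Definition 1.** The exponents region $\mathcal E^{\rm SI}_{\rm GW}(R_0,R_1,R_2)$ is the closure of the set of nonnegative pairs $(\theta_1,\theta_2)$ with the following property. For every $\epsilon\in(0,1)$, some sequence of codes satisfies, for both $i$, $\alpha_{i,n}\le\epsilon$ for all $n$ and $-\limsup_n\frac1n\log\beta_{i,n}\ge\theta_i$.

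### A. Coding and Testing Scheme

Fix $\mu>0$ and auxiliaries with $(U_0,U_1,U_2)\to X\to(Y_1,Y_2,Z_1,Z_2)$ such that

$$
\begin{aligned}
R_0+R_i&\ge I(U_0,U_i;X|Z_i),\qquad i\in\{1,2\},\\
R_0+R_1+R_2&\ge\max_i I(U_0;X|Z_i)+I(U_1;X|U_0,Z_1)+I(U_2;X|U_0,Z_2).
\end{aligned}\tag{2}
$$

Define

$$
\begin{aligned}
r_0&=\min_i I(U_0;X|Z_i), & h_0&=H(U_0|X),\\
r_i&=I(U_0,U_i;X|Z_i)-r_0\ \ge 0,\qquad & h_i&=H(U_i|U_0,X).
\end{aligned}
$$

By the chain rule, (2) reads

$$
R_0+R_i\ge r_0+r_i,\qquad R_0+R_1+R_2\ge r_0+r_1+r_2. \tag{3}
$$

The rounding steps, string lengths and pipe sizes are

$$
\Delta_j=2^{-n(h_j+r_j-\mu)},\qquad k_j=\lfloor(n-\sqrt n)\,r_j\rfloor,\qquad K_j=\lfloor nR_j\rfloor .
$$

**Code Construction:** For all sequences $\mathbf u_0,\mathbf u_1,\mathbf u_2$, draw independent $\mathrm{Exp}(1)$ *labels* $T_0(\mathbf u_0)$, $T_1(\mathbf u_0,\mathbf u_1)$ and $T_2(\mathbf u_0,\mathbf u_2)$. All terminals know the labels.

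Given labels $T(\cdot)$ and a pmf $p$ on a finite set, the *winner of $T$ for $p$* is the $u$ that minimizes $T(u)/p(u)$ over the support of $p$.

**Transmitter:** Let $\mathbf U_0$ be the winner of $T_0$ for $P(\mathbf u_0|\mathbf X)$. Let $\mathbf U_i$ be the winner of $T_i(\mathbf U_0,\cdot)$ for $P(\mathbf u_i|\mathbf U_0,\mathbf X)$. Denote the three winning labels by $T_j^\star$, and form the $k_j$-bit strings

$$
S_j=\lfloor T_j^\star/\Delta_j\rfloor \bmod 2^{k_j}.
$$

The pair $(S_0,S_i)$ is delivered to Receiver $i$ as follows.

- If $k_0\ge K_0$, the common pipe takes $K_0$ bits of $S_0$. Pipe $i$ takes the rest of $S_0$ and all of $S_i$.
- If $k_0<K_0$, pipe $i$ takes as much of $S_i$ as fits. The common pipe takes $S_0$ and what remains of $S_1$ and $S_2$.

**Receiver $i$:** It forms the bin

$$
\mathcal B_i=\big\{(\mathbf u_0,\mathbf u_i):\ \lfloor T_0(\mathbf u_0)/\Delta_0\rfloor=S_0,\ \ \lfloor T_i(\mathbf u_0,\mathbf u_i)/\Delta_i\rfloor=S_i\big\}.
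$$

Write $P(\mathcal B_i|\cdot)=\sum_{(\mathbf u_0,\mathbf u_i)\in\mathcal B_i}P(\mathbf u_0,\mathbf u_i|\cdot)$. The receiver declares $\hat{\mathcal H}_i=0$ if and only if

$$
P(\mathcal B_i|\mathbf Y_i,\mathbf Z_i)>2^{n\eta_i}\,P(\mathcal B_i|\mathbf Z_i),\qquad \eta_i:=I(U_0,U_i;Y_i|Z_i)-3\mu. \tag{4}
$$

### B. Result on Exponents Region

Let $\mathcal E^{\rm SI,in}_{\rm GW}(R_0,R_1,R_2)$ be the set of pairs with $0\le\theta_i\le I(U_i;Y_i|Z_i)$ for some auxiliaries that satisfy the above Markov chain and (2).

**Theorem 1** ([1, Theorem 1])**.** For all nonnegative rates,

$$
\mathcal E^{\rm SI,in}_{\rm GW}(R_0,R_1,R_2)\subseteq\mathcal E^{\rm SI}_{\rm GW}(R_0,R_1,R_2).
$$

*Proof:* See Appendix A. ∎

### C. An Example

The case of a constant $U_0$ shows where the rates come from. The winning label $T_1^\star$ is of order $2^{-nH(U_1|X)}$, so its binary expansion starts with about $nH(U_1|X)$ zeros. Receiver 1 learns about the first $nH(U_1|Z_1)$ digits, as it would in Slepian-Wolf coding of $\mathbf U_1$. The leading zeros need not be sent. This leaves $H(U_1|Z_1)-H(U_1|X)=I(U_1;X|Z_1)$ bits per symbol, which is the Wyner-Ziv rate.

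## III. Hypothesis Testing over Noisy Channels

Replace the pipes by $n$ uses of a memoryless broadcast channel $P_{V_1V_2|W}$. The input $\mathbf W$ is a possibly random function of $\mathbf X$, and Receiver $i$ observes $(\mathbf V_i,\mathbf Y_i,\mathbf Z_i)$. The region $\mathcal E^{\rm SI}_{\rm BC}$ is defined as in Definition 1.

As in hybrid coding [17], fix $P_{U_0U_1U_2|X}$ and a function $W=f(U_0,U_1,U_2,X)$. Together with the source and channel laws, these determine $P$. Put

$$
s_i=\min\big\{I(U_0,U_i;V_i|Z_i)-I(U_0,U_i;X|Z_i),\ \ I(U_i;V_i|U_0,Z_i)-I(U_i;X|U_0,Z_i)\big\},
$$

and assume

$$
s_1\ge0,\qquad s_2\ge0,\qquad s_1+s_2\ge I(U_1;U_2|U_0,X). \tag{5}
$$

### A. Coding and Testing Scheme

Keep $h_j$ as before, and now set $\Delta_0=2^{-n(h_0-\mu)}$, $\Delta_i=2^{-n(h_i-s_i-\mu)}$ and $J=\lceil2^{ns_1}\rceil$.

**Code Construction:** Draw independent $\mathrm{Exp}(1)$ labels $T_0(\mathbf u_0)$, $T_2(\mathbf u_0,\mathbf u_2)$ and $T_{1,\ell}(\mathbf u_0,\mathbf u_1)$ for $\ell=1,\dots,J$. Let $T_1=J\min_\ell T_{1,\ell}$ and

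$$
\mathcal B_i=\{(\mathbf u_0,\mathbf u_i):\ T_0(\mathbf u_0)<\Delta_0,\ T_i(\mathbf u_0,\mathbf u_i)<\Delta_i\}.
$$

**Transmitter:** Choose $\mathbf U_0$ as before. Let $\mathbf U_{1,\ell}$ be the winner of $T_{1,\ell}(\mathbf U_0,\cdot)$ for $P(\mathbf u_1|\mathbf U_0,\mathbf X)$. Let $\mathbf U_2$ be the winner of $T_2(\mathbf U_0,\cdot)$ for

$$
q(\mathbf u_2)=\frac1J\sum_{\ell=1}^JP(\mathbf u_2|\mathbf U_0,\mathbf U_{1,\ell},\mathbf X).
$$

Draw $L=\ell$ with probability proportional to $P(\mathbf U_2|\mathbf U_0,\mathbf U_{1,\ell},\mathbf X)$, and set $\mathbf U_1=\mathbf U_{1,L}$. Send $f(\mathbf U_0,\mathbf U_1,\mathbf U_2,\mathbf X)$, applied symbol by symbol. This mixture device is adapted from the proof of Marton's inner bound in [11].

**Receiver $i$:** It declares $\hat{\mathcal H}_i=0$ if and only if $P(\mathbf V_i,\mathbf Z_i)>0$ and

$$
\frac{P(\mathcal B_i,\mathbf Y_i|\mathbf V_i,\mathbf Z_i)}{P(\mathbf Y_i|\mathbf Z_i)}>2^{n\eta_i}P(\mathcal B_i|\mathbf V_i,\mathbf Z_i),\qquad\eta_i:=I(U_0,U_i,V_i;Y_i|Z_i)-3\mu. \tag{6}
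$$

### B. Exponents Region

**Theorem 2.** If (5) holds, every pair with $0\le\theta_i\le I(U_0,U_i,V_i;Y_i|Z_i)$ lies in $\mathcal E^{\rm SI}_{\rm BC}$. In particular, so does every pair with $0\le\theta_i\le I(U_i;Y_i|Z_i)$.

*Proof:* See Appendix B. ∎

The eight constraints of [1, Theorem 4] amount to (5) with $I(U_1;U_2|U_0)$ in place of $I(U_1;U_2|U_0,X)$. The rate conditions of the scheme in [1, Section III-A], however, imply (5). Indeed, for its codebook rates, $\rho_i=R_i-I(U_i;X|U_0)$ satisfies $0<\rho_i\le s_i$ and $\rho_1+\rho_2>I(U_1;U_2|U_0,X)$. Theorem 2 therefore covers every choice of auxiliaries that this scheme admits. The following example shows that the conditioning on $X$ cannot be dropped.

### C. An Example

Let $A_1,A_2,C,N$ be independent fair bits. Take $X=(A_1,A_2,C)$, $Y_i=A_i$ and $Z_i=C$, with the noiseless binary channel $V_1=V_2=W$. Choose $U_0$ constant and

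$$
U_1=(A_1,N),\qquad U_2=(A_2,N\oplus C),\qquad W=N.
$$

Then $I(U_i;X|Z_i)=I(U_i;V_i|Z_i)=I(U_i;Y_i|Z_i)=1$ and $I(U_1;U_2)=0$. Thus $s_1=s_2=0$, and the region stated in [1, Theorem 4] contains $(1,1)$.

For any code, the divergence between the two laws of Receiver $i$'s data equals $I(\mathbf W;\mathbf A_i|\mathbf C)$. Data processing gives $(1-\epsilon)\log(1/\beta_{i,n})\le1+I(\mathbf W;\mathbf A_i|\mathbf C)$. Since $\mathbf A_1,\mathbf A_2,\mathbf C$ are independent,

$$
I(\mathbf W;\mathbf A_1|\mathbf C)+I(\mathbf W;\mathbf A_2|\mathbf C)\le I(\mathbf W;\mathbf A_1,\mathbf A_2|\mathbf C)\le n.
$$

Hence $\theta_1+\theta_2\le1$ throughout $\mathcal E^{\rm SI}_{\rm BC}$, and $(1,1)$ is not achievable.

## IV. Conclusion and Discussion

The exponents of [1, Theorem 1] are achieved by a deterministic code in which:

- the transmitter rounds three winning labels and sends them;
- each receiver compares two conditional probabilities of its bin.

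The proof also explains why binning creates no competing exponent. Under the alternative, the bin is independent of $\mathbf Y_i$ given $\mathbf Z_i$, so the type-II bound holds whatever the bin contains. The rates matter only for the type-I error, where no exponent is required.

## Appendix A: Proof of Theorem 1

The following property of exponential variables is classical.

**Lemma 1.** Let $U$ be the winner of i.i.d. $\mathrm{Exp}(1)$ labels $T$ for a pmf $p$, and let $\tau=T(U)/p(U)$. Then $U\sim p$ and $\tau\sim\mathrm{Exp}(1)$. Given $(U,\tau)$, the other labels are independent and have densities at most 1.

*Proof:* Up to a null set, the event $\{U=u\}$ is parametrized by $T(u)=tp(u)$ and $T(v)=tp(v)+w_v$ for $v\ne u$, with $t,w_v>0$. The Jacobian is $p(u)$, so the joint density $e^{-\sum_vT(v)}$ becomes

$$
p(u)\cdot e^{-t}\cdot\prod_{v\ne u}e^{-w_v}.
$$

All three claims can be read off this product. ∎

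**Rates.** For large $n$ we have $K_j\ge(n-\sqrt n)R_j$, also when $R_j=0$. So (3) gives

$$
K_0+K_i\ge k_0+k_i,\qquad K_0+K_1+K_2\ge k_0+k_1+k_2. \tag{7}
$$

If $k_0\ge K_0$, pipe $i$ carries $k_0-K_0+k_i\le K_i$ bits. If $k_0<K_0$, the common pipe carries $k_0+(k_1-K_1)^++(k_2-K_2)^+$ bits. This is at most $K_0$, trivially if both positive parts vanish and by (7) otherwise.

**Type-II error.** Fix the labels and $(\mathbf X,\mathbf Z_i)=(\mathbf x,\mathbf z_i)$. This fixes $\mathcal B_i$. Under $\mathcal H=1$, the sequence $\mathbf Y_i$ has conditional law $P(\mathbf y_i|\mathbf z_i)$, so the left side of (4) has mean $P(\mathcal B_i|\mathbf z_i)$. If this mean is zero, the strict inequality (4) fails almost surely. Otherwise Markov's inequality applies. Hence, for every realization of the labels,

$$
\beta_{i,n}\le2^{-n\eta_i}. \tag{8}
$$

**Type-I error.** Assume $\mathcal H=0$ and let the labels be random. Let $\mathcal G$ consist of the sources, the three winners and their labels. Given the sources, apply Lemma 1 first to $T_0$ and then to the rows $T_1(\mathbf U_0,\cdot)$ and $T_2(\mathbf U_0,\cdot)$. The transmitter inspects no other row. This yields:

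- (a) $(\mathbf U_0,\mathbf U_i,\mathbf X,\mathbf Y_i,\mathbf Z_i)$ is exactly i.i.d. according to $P$;
- (b) $T_0^\star/P(\mathbf U_0|\mathbf X)$ and $T_i^\star/P(\mathbf U_i|\mathbf U_0,\mathbf X)$ are $\mathrm{Exp}(1)$;
- (c) given $\mathcal G$, all other labels are independent and have densities at most 1.

By (a), (b) and (F1), $T_j^\star/\Delta_j\doteq2^{n(r_j-\mu)}$, whereas $k_j=nr_j-o(n)$. So with probability tending to one, the reductions modulo $2^{k_j}$ change nothing and $(\mathbf U_0,\mathbf U_i)\in\mathcal B_i$. On that event,

$$
P(\mathcal B_i|\mathbf Y_i,\mathbf Z_i)\ \ge\ P(\mathbf U_0,\mathbf U_i|\mathbf Y_i,\mathbf Z_i)\ \doteq\ 2^{-nH(U_0,U_i|Y_i,Z_i)}. \tag{9}
$$

Next, $\mathcal G$ determines $S_0$ and $S_i$. By (c), a pair $(\mathbf U_0,\mathbf u_i)$ with $\mathbf u_i\ne\mathbf U_i$ lies in $\mathcal B_i$ with conditional probability at most $\Delta_i$. A pair with $\mathbf u_0\ne\mathbf U_0$ does so with conditional probability at most $\Delta_0\Delta_i$. Therefore

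$$
\mathbb E\big[P(\mathcal B_i|\mathbf Z_i)\,\big|\,\mathcal G\big]\le P(\mathbf U_0,\mathbf U_i|\mathbf Z_i)+\Delta_i\,P(\mathbf U_0|\mathbf Z_i)+\Delta_0\Delta_i. \tag{10}
$$

The Markov chain $(U_0,U_i)\to X\to Z_i$ gives

$$
h_0+r_0\le H(U_0|Z_i),\qquad h_0+r_0+h_i+r_i=H(U_0,U_i|Z_i).
$$

By (F1), each of the three terms in (10) is thus $\mathrel{\dot\le}2^{-n(H(U_0,U_i|Z_i)-2\mu)}$. By (F2) and the definition of $\eta_i$,

$$
2^{n\eta_i}P(\mathcal B_i|\mathbf Z_i)\ \mathrel{\dot\le}\ 2^{-n(H(U_0,U_i|Y_i,Z_i)+\mu)}. \tag{11}
$$

Comparing (9) with (11) shows that (4) holds with probability tending to one.

**Fixing the code.** The average of $\alpha_{1,n}+\alpha_{2,n}$ over the labels tends to zero. For each $n$, fix labels for which this sum is at most its average. The bound (8) still holds. For the finitely many $n$ at which (7) fails or the sum exceeds $\epsilon$, let both receivers always declare 0. Letting $\mu\to0$ shows that the closed set $\mathcal E^{\rm SI}_{\rm GW}(R_0,R_1,R_2)$ contains all pairs with $0\le\theta_i\le I(U_0,U_i;Y_i|Z_i)$. Since $I(U_i;Y_i|Z_i)\le I(U_0,U_i;Y_i|Z_i)$, Theorem 1 follows. ∎

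## Appendix B: Proof of Theorem 2

**Type-II error.** Fix the labels and $(\mathbf v_i,\mathbf z_i)$ with $P(\mathbf v_i,\mathbf z_i)>0$. Under $\mathcal H=1$, the sequence $\mathbf Y_i$ has conditional law $P(\mathbf y_i|\mathbf z_i)$. The left side of (6) therefore has mean at most $P(\mathcal B_i|\mathbf v_i,\mathbf z_i)$, and (8) follows as before.

**Type-I error.** Assume $\mathcal H=0$ and let the labels be random. Given the sources and the tables $T_0,T_{1,1},\dots,T_{1,J}$, Lemma 1 gives $\mathbf U_2\sim q$. So $(L,\mathbf U_2)$ has conditional pmf

$$
J^{-1}P(\mathbf u_2|\mathbf U_0,\mathbf U_{1,\ell},\mathbf X).
$$

In other words, $L$ is uniform and independent of the sources and these tables, and $\mathbf U_2$ is then drawn from $P(\mathbf u_2|\mathbf U_0,\mathbf U_1,\mathbf X)$. Consequently the sources, $\mathbf U_0,\mathbf U_1,\mathbf U_2$ and the channel outputs are jointly i.i.d. according to $P$. Let $\mathcal G$ consist of these sequences and $L$.

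Given $\mathcal G$, the tables $T_0,T_{1,1},\dots,T_{1,J}$ are independent. Each $T_{1,\ell}$ with $\ell\ne L$ keeps its prior law, while $T_0$ and $T_{1,L}$ are conditioned only on their winners. Given $\mathcal G$ and all these tables, $T_2$ is also conditioned only on its winner. Lemma 1, with a union bound over $\ell$ when $i=1$, gives

$$
\begin{aligned}
\Pr[T_0(\mathbf u_0)<\Delta_0\,|\,\mathcal G]&\le\Delta_0 &&\text{for }\mathbf u_0\ne\mathbf U_0,\\
\Pr[T_i(\mathbf u_0,\mathbf u_i)<\Delta_i\,|\,\mathcal G,T_0]&\le\Delta_i &&\text{for }(\mathbf u_0,\mathbf u_i)\ne(\mathbf U_0,\mathbf U_i).
\end{aligned}
$$

Hence (10) holds with $(\mathbf V_i,\mathbf Z_i)$ in place of $\mathbf Z_i$. By the definition of $s_i$ and the Markov chain $(U_0,U_i)\to X\to Z_i$,

$$
h_0+h_i-s_i\ge H(U_0,U_i|V_i,Z_i),\qquad h_i-s_i\ge H(U_i|U_0,V_i,Z_i).
$$

So (F1) and (F2) yield

$$
P(\mathcal B_i|\mathbf V_i,\mathbf Z_i)\mathrel{\dot\le}2^{-n(H(U_0,U_i|V_i,Z_i)-2\mu)}. \tag{12}
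$$

It remains to show that the winners lie in the bins. By Lemma 1 and (F1),

$$
T_0(\mathbf U_0)\doteq2^{-nh_0},\qquad T_1(\mathbf U_0,\mathbf U_1)\le J\,T_{1,L}(\mathbf U_0,\mathbf U_1)\doteq2^{-n(h_1-s_1)}.
$$

Given $\mathcal G$, each $\mathbf U_{1,\ell}$ with $\ell\ne L$ has law $P(\mathbf u_1|\mathbf U_0,\mathbf X)$. Therefore

$$
\mathbb E[q(\mathbf U_2)|\mathcal G]\le J^{-1}P(\mathbf U_2|\mathbf U_0,\mathbf U_1,\mathbf X)+P(\mathbf U_2|\mathbf U_0,\mathbf X)\mathrel{\dot\le}2^{-n(h_2-s_2)},
$$

where the last step uses (F1) and (5). Since $T_2(\mathbf U_0,\mathbf U_2)/q(\mathbf U_2)$ is $\mathrm{Exp}(1)$, (F2) gives $T_2(\mathbf U_0,\mathbf U_2)\mathrel{\dot\le}2^{-n(h_2-s_2)}$.

Thus $(\mathbf U_0,\mathbf U_i)\in\mathcal B_i$ with probability tending to one. On that event, the left side of (6) is at least

$$
\frac{P(\mathbf U_0,\mathbf U_i,\mathbf Y_i|\mathbf V_i,\mathbf Z_i)}{P(\mathbf Y_i|\mathbf Z_i)}\doteq2^{n(\eta_i+3\mu-H(U_0,U_i|V_i,Z_i))}.
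$$

By (12), inequality (6) holds with probability tending to one. Fixing the labels as in Appendix A and letting $\mu\to0$ completes the proof. ∎
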